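\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\krn}{Ker}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\homm}{Hom}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\title{$\mathbb{P}$-twists without twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the theorem of Anno and Logvinenko that the $\mathbb{P}$-twist
$P$ of a non-split $\mathbb{P}^n$-functor is an autoequivalence. Using only
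exact triangles and adjunctions, we prove in full generality that the left
adjoint of $P$ is fully faithful and is also its right adjoint. The original
argument for the remaining step, $\krn P = 0$, has a gap. We prove this step
under either of two mild hypotheses. One holds whenever the strong monad
criterion applies, and the other whenever the target is a Noetherian scheme
or a $\homm$-finite category. The case where both fail is left open.
\end{abstract}

\maketitle

\section{Introduction}
\label{section-introduction}

Huybrechts and Thomas \cite{HT} attached an autoequivalence, the
\emph{$\mathbb{P}$-twist}, to any $\mathbb{P}^n$-object. Addington
\cite{Add} and Cautis \cite{Cau} extended this to functors $F$ whose
adjunction monad $RF$ is the direct sum of the powers $\id, H, \dots, H^n$ of
an autoequivalence. In \cite{AL}, Anno and Logvinenko allowed $RF$ to be any
repeated extension of these powers, subject to three conditions which we
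recall in Definition \ref{defn-Pn-functor}. Their main result
\cite[Theorem 4.1]{AL} asserts that the $\mathbb{P}$-twist $P$, the double
cone of
$$ FHR \xrightarrow{\psi} FR \xrightarrow{\epsilon} \id, $$
is still an autoequivalence.

The bulk of their proof shows that $PP' \simeq \id$, where $P'$ is the left
adjoint of $P$. They lift $P$ and $P'$ to twisted complexes over a bar
category of bimodules and simplify the resulting $3 \times 3$ twisted
bicomplex by repeated use of a Replacement Lemma. They also report an
unsuccessful attempt to do without this machinery, even in the split case.
For spherical twists, a short triangulated proof was found by Meachan
\cite{Mea}.

Our argument has three steps, none of which is carried out on the DG level:
\begin{enumerate}
\item \emph{$P'$ is fully faithful (\S\ref{section-fully-faithful}):}
In $PP'$ we expand $P'$ and leave $P$ alone. The resulting three-term
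complex is isomorphic to $P \to FHR[2] \to FR[2]$, whose convolution is
$\id$ by the construction of $P$. Two commutative squares thus replace the
bicomplex.
\item \emph{$P'$ is also the right adjoint (\S\ref{section-right-adjoint}):}
The identity behind these squares shows that the left and the right duals of
$\psi$ agree.
\item \emph{The kernel vanishes (\S\ref{section-equivalence}):}
This follows from a trace computation, or alternatively from a recurrence
among the objects $H^iRa$ for $a \in \krn P$.
\end{enumerate}

\begin{theorem*}[Theorem \ref{theorem-main}]
Let $F\colon D(\A) \to D(\B)$ be a $\mathbb{P}^n$-functor. Then $P'$ is fully
faithful and is adjoint to $P$ on both sides. Moreover, $P$ is an
autoequivalence if at least one of the following holds:
\begin{enumerate}
\item[(A)] The isomorphism in the highest degree term condition has the form
$F\theta_0 L$.
\item[(B)] No compact object of $D(\B)$ has non-zero components in infinitely
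many pairwise orthogonal direct factors of $D(\B)$.
\end{enumerate}
\end{theorem*}

The isomorphisms constructed in \cite[\S5.2 and \S5.4]{AL} have the form
required in (A). Thus (A) covers, for arbitrary $\A$ and $\B$, Addington's
split $\mathbb{P}^n$-functors and all functors satisfying the strong monad
criterion \cite[Theorem 5.2]{AL}. Hypothesis (B) puts no condition on $F$. It
holds if $D(\B)$ is indecomposable, or if its compact objects have
finite-dimensional endomorphism rings. It also holds if the compact objects
form a full triangulated subcategory of $D^b(\mathrm{Coh}\,X)$ for a
Noetherian scheme $X$, by the ascending chain condition on cohomology sheaves.

\emph{Where we fall short.} Theorem 4.1 of \cite{AL} is stated without (A) or
(B). When both fail we have neither a proof nor a counterexample, and the
proof in \cite[\S4.7]{AL} does not settle this case. It argues that any
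$a \in \krn P$ lies in $\img F$, and then applies $\krn PF = \krn F$. However,
what has been shown is only that $a$ is the cone of a morphism
$FHRa \to FRa$, and this morphism need not come from $D(\A)$.

The distinction matters. Let $\Phi\colon D(\Bbbk) \to
\prod_{\mathbb{N}} D(\Bbbk)$ be the diagonal and let
$S(b_0,b_1,\dots) = (b_1,b_2,\dots)$. Then $S$ has a fully faithful left
adjoint and $S\Phi \simeq \Phi$. Yet $S$ kills the non-zero cone of the
endomorphism $(0,1,1,\dots)$ of $\Phi(\Bbbk)$. This example concerns only the
inference above, not the theorem. Everything \cite{AL} proves about $P$ before
that inference, namely $PF \simeq FH^{n+1}[2]$ and $PP' \simeq \id$, is proved
below with no extra hypothesis.

\emph{What we borrow.} The plan of computing $PP'$ and then applying
Johnstone's Lemma is that of \cite{Mea} and \cite{AL}. Lemma
\ref{lemma-cross} is the device by which $FRF$ is split in \cite{Add}.
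Lemma \ref{lemma-convolution} is a dual form of the uniqueness theorem of
\cite{AL22}. Proposition \ref{prps-PF} is \cite[Prop.~4.2]{AL}, due in the
split case to Addington, with the isomorphism made explicit. All three are
proved below.

The paper is organised as follows. In \S\ref{section-preliminaries} we fix
conventions and prove two lemmas on exact triangles. In
\S\ref{section-ptwists} we construct $P$, and in
\S\ref{section-Pn-functors} we prove the theorem.

\section{Preliminaries}
\label{section-preliminaries}

\subsection{Enhanced functors and their adjoints}

The setting is that of \cite{AL}. Let $\A$ and $\B$ be small DG-categories
over a field $\Bbbk$. By a \emph{functor} $D(\A) \to D(\B)$ we mean an object
of the derived category of $\A$-$\B$-bimodules, acting by derived tensor
product. Morphisms, exact triangles and adjunctions of functors are understood
in these derived categories. We need only the following standard facts,
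cf.~\cite[\S2]{AL17}:
\begin{enumerate}
\item Composition of functors is exact in each argument. Functors commute with
direct sums, so a functor with a right adjoint preserves compact objects. A
morphism of functors is invertible if it is so on every object. Compact
objects generate $D(\A)$.
\item The functors $Y$ with a left adjoint $Y'$ form a triangulated
subcategory, on which $Y \mapsto Y'$ is exact and contravariant. The same
holds for right adjoints $Y^*$.
\end{enumerate}
Let $e_i\colon Y_i'Y_i \to \id$ and $c_i\colon Y_iY_i^* \to \id$ be the counits
and $u_i\colon \id \to Y_i^*Y_i$ the units. The \emph{left dual} $f'$ and the
\emph{right dual} $f^*$ of $f\colon Y_2 \to Y_1$ are characterised by
\begin{align}
\label{eqn-left-dual}
e_1 \circ Y_1'f &= e_2 \circ f'Y_2, \\
\label{eqn-right-dual}
c_1 \circ fY_1^* &= c_2 \circ Y_2f^*,
\qquad \text{or equivalently} \qquad
f^*Y_1 \circ u_1 = Y_2^*f \circ u_2.
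\end{align}

We also use \emph{Johnstone's Lemma} \cite[Lemma A1.1.1]{Joh}: if
$Y' \dashv Y$ and there is any natural isomorphism $YY' \simeq \id$, then the
adjunction unit is invertible, so $Y'$ is fully faithful.

Throughout, $F\colon D(\A) \to D(\B)$ is a functor with adjoints
$L \dashv F \dashv R$, whose units and counits are
$$ \eta\colon \id \to RF, \qquad \epsilon\colon FR \to \id, \qquad
\eta_L\colon \id \to FL, \qquad \epsilon_L\colon LF \to \id. $$
The left dual of $\epsilon$ is $\eta_L$.

\subsection{Exact triangles and convolutions}

\begin{lemma}[Cross Lemma]
\label{lemma-cross}
Let $U_i \xrightarrow{f_i} Y \xrightarrow{g_i} V_i$ for $i = 1,2$ be exact
triangles. If one of the morphisms $g_2f_1$, $g_1f_2$ and
$(f_1,f_2)\colon U_1 \oplus U_2 \to Y$ is invertible, then all three are.
\end{lemma}
\begin{proof}
The maps $1$, $(f_1,f_2)$, $g_1f_2$ form a morphism from the split triangle
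$U_1 \to U_1 \oplus U_2 \to U_2$ to the first triangle. Hence $(f_1,f_2)$ is
invertible if and only if $g_1f_2$ is. Now exchange the indices.
\end{proof}

Let $U \xrightarrow{f} V \xrightarrow{g} W$ be a complex. Choose an exact
triangle $W[-1] \xrightarrow{i} E \xrightarrow{j} V \xrightarrow{g} W$ and a
map $s\colon U \to E$ with $js = f$. We call $\cone(s)[-1]$ a
\emph{convolution} of the complex. Isomorphic complexes have the same
convolutions, so the signs of $f$ and $g$ do not matter.

\begin{lemma}
\label{lemma-convolution}
For any functors $Y$ and $Z$, all convolutions of a complex
$Y \xrightarrow{Y\eta_L} YFL \to ZL$ are isomorphic.
\end{lemma}
\begin{proof}
The pair $(E,j)$ is unique up to isomorphism. Two lifts $s_1, s_2$ of
$Y\eta_L$ satisfy $s_2 - s_1 = ih$ for some $h\colon Y \to ZL[-1]$. By
adjunction, $h = h_1 \circ Y\eta_L$ with
$h_1 = (Z\epsilon_L[-1] \circ hF)L$. Hence $s_2 = (1 + ih_1j) \circ s_1$,
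and $1 + ih_1j$ is invertible because $ji = 0$.
\end{proof}

\section{$\mathbb{P}$-twists}
\label{section-ptwists}

Let $n \geq 1$ and let $H$ be an autoequivalence of $D(\A)$, with inverse
$H'$. Suppose that $RF$ is a \emph{cyclic coextension of $\id$ by $H$ of
degree $n$}. This means that we are given exact triangles
$$ Q_{i-1} \xrightarrow{\iota_i} Q_i \xrightarrow{\mu_i} H^i,
\qquad 1 \leq i \leq n, $$
with $Q_0 = \id$, $Q_n = RF$ and $\iota_n \circ \dots \circ \iota_1 = \eta$.
Here we use the isomorphism $\gamma$ of \cite{AL} to identify $Q_n$ with $RF$.
Write $N = H^n$, $Q = Q_{n-1}$, $\iota = \iota_n$, $\mu = \mu_n$ and
$J = \cone(\eta)$. We have exact triangles
\begin{equation}
\label{eqn-two-triangles}
Q \xrightarrow{\iota} RF \xrightarrow{\mu} N,
\qquad\qquad
\id \xrightarrow{\eta} RF \xrightarrow{\kappa} J,
\end{equation}
and $\mu\eta = 0$. Note that $Q$ is a repeated extension of
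$\id, \dots, H^{n-1}$, and $J$ is one of $H, \dots, H^n$.

Let $q = \iota_n \circ \dots \circ \iota_2\colon Q_1 \to RF$. The map
$F\iota_1$ has the left inverse $\epsilon F \circ Fq$, so $F\mu_1$ is a split
epimorphism with kernel $F\iota_1$. Since $FR\epsilon - \epsilon FR$ kills
$F\eta R$, there is a unique $\psi\colon FHR \to FR$ with
\begin{equation}
\label{eqn-psi}
\psi \circ F\mu_1R = (FR\epsilon - \epsilon FR) \circ FqR.
\end{equation}
It satisfies $\epsilon\psi = 0$. We can therefore choose exact triangles
\begin{equation}
\label{eqn-P}
FHR \xrightarrow{\psi} FR \xrightarrow{k} K \xrightarrow{l} FHR[1],
\qquad
K \xrightarrow{\bar\epsilon} \id \to P \xrightarrow{\partial} K[1],
\qquad \text{with } \bar\epsilon k = \epsilon.
\end{equation}
The functor $P$ is the \emph{$\mathbb{P}$-twist} of $F$. Our arguments apply
to any choice of these triangles.

Let $\pi = l[1] \circ \partial$. By \eqref{eqn-P}, the functor $\id$ is a
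convolution of the complex
\begin{equation}
\label{eqn-complex-for-id}
P \xrightarrow{\pi} FHR[2] \xrightarrow{\psi[2]} FR[2].
\end{equation}
Taking left duals in \eqref{eqn-P}, we see that $P$ has a left adjoint $P'$,
which is a convolution of
\begin{equation}
\label{eqn-complex-for-adjoint}
\id \xrightarrow{\eta_L} FL \xrightarrow{\psi'} FH'L.
\end{equation}

\section{$\mathbb{P}^n$-functors}
\label{section-Pn-functors}

\subsection{$\mathbb{P}^n$-functor data}

Define
$$ \omega = \mu L \circ R\eta_L\colon R \to NL,
\qquad\qquad
\rho = H\mu H'L \circ HR\psi'\colon HRFL \to HNH'L. $$

\begin{defn}[{\cite[Definition 4.1]{AL}}]
\label{defn-Pn-functor}
The data of \S\ref{section-ptwists} makes $F$ a \emph{$\mathbb{P}^n$-functor}
if $H(\krn F) = \krn F$ and the following hold:
\begin{enumerate}
\item \emph{The monad condition:}
$F\kappa \circ \psi F \circ FH\iota\colon FHQ \to FJ$ is invertible.
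\item \emph{The adjoints condition:} $F\omega$ is invertible.
\item \emph{The highest degree term condition:} There is an isomorphism
$\theta\colon FNL \to FHNH'L$ with
$$ \theta \circ F\mu L \circ \psi FL \circ FH\iota L
= F\rho \circ FH\iota L. $$
\end{enumerate}
\end{defn}

\begin{theorem}
\label{theorem-main}
Let $F$ be a $\mathbb{P}^n$-functor. Then $P'$ is fully faithful and is both
left and right adjoint to $P$. Suppose further that one of the following holds:
\begin{enumerate}
\item[(A)] $\theta = F\theta_0L$ for some $\theta_0\colon N \to HNH'$.
\item[(B)] No compact object of $D(\B)$ has non-zero components in infinitely
many pairwise orthogonal direct factors of $D(\B)$.
\end{enumerate}
Then $P$ is an autoequivalence of $D(\B)$.
\end{theorem}

The proof occupies the rest of the paper. From now on $F$ is a
$\mathbb{P}^n$-functor. Hypotheses (A) and (B) are used only in
\S\ref{section-equivalence}.

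\subsection{The three conditions}

We begin by drawing one consequence from each condition.

\begin{lemma}
\label{lemma-adjoints}
Any $f\colon R \to NL$ with $Ff$ invertible is invertible. In particular,
$\omega$ is invertible.
\end{lemma}
\begin{proof}
For $b \in D(\B)$ complete $f$ to an exact triangle
$Rb \to NLb \to w \to Rb[1]$. Then $Fw = 0$, and hence also $FN^{-1}w = 0$. By
adjunction, $\homm(w,Rb[1]) = 0$ and $\homm(NLb,w) = 0$. Both maps adjacent to
$w$ therefore vanish, and so $w = 0$.
\end{proof}

\begin{prps}
\label{prps-PF}
The map $\alpha = FH\mu[2] \circ \pi F\colon PF \to FH^{n+1}[2]$ is invertible.
\end{prps}
\begin{proof}
Choose an exact triangle $\Omega \xrightarrow{v} FR \xrightarrow{\epsilon}
\id$. The octahedral axiom for $\epsilon = \bar\epsilon k$ gives an exact
triangle
\begin{equation}
\label{eqn-octahedron}
P[-2] \xrightarrow{\pm\pi[-2]} FHR \xrightarrow{\bar\psi} \Omega
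\qquad \text{with } v\bar\psi = \psi.
\end{equation}
Since $\epsilon F \circ F\eta = 1$, the Cross Lemma shows that
$F\kappa \circ vF$ is invertible. By the monad condition, so is
$\bar\psi F \circ FH\iota$. Now apply the Cross Lemma to the triangles
$FHQ \to FHRF \to FHN$ and $PF[-2] \to FHRF \to \Omega F$ obtained from
\eqref{eqn-two-triangles} and \eqref{eqn-octahedron}.
\end{proof}

Define
\begin{align*}
p &= \omega^{-1} \circ \mu L\colon RFL \to R, \\
t &= \theta \circ F\omega\colon FR \xrightarrow{\sim} FHNH'L, \\
\delta &= Fp \circ \psi FL - \psi \circ FHp\colon FHRFL \to FR.
\end{align*}
We have $p \circ R\eta_L = 1$, while $p \circ \iota L = 0$ and
$p \circ \eta L = 0$.

\begin{lemma}[Key Identity]
\label{lemma-key}
We have $F\rho = t \circ \delta$.
\end{lemma}
\begin{proof}
As $\omega$ is invertible, so is $(\iota L, R\eta_L)\colon QL \oplus R \to
RFL$ by the Cross Lemma. It thus suffices to check the identity after
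precomposing with $FH\iota L$ and with $FHR\eta_L$. In the first case it
becomes the highest degree term condition. In the second case both sides
vanish, since $\psi'\eta_L = 0$ and
$$ \delta \circ FHR\eta_L = Fp \circ FR\eta_L \circ \psi - \psi = 0. \qedhere $$
\end{proof}

\subsection{$P'$ is fully faithful}
\label{section-fully-faithful}

\begin{prps}
\label{prps-fully-faithful}
We have $PP' \simeq \id$, and $P'$ is fully faithful.
\end{prps}
\begin{proof}
Consider the following diagram, where we omit shifts from the names of maps:
\begin{equation*}
\begin{tikzcd}[column sep=2cm, row sep=1cm]
P \ar{r}{P\eta_L} \ar[equals]{d}
& PFL \ar{r}{P\psi'} \ar{d}{FHp \,\circ\, \pi FL}
& PFH'L \ar{d}{\alpha H'L}
\\
P \ar{r}{\pi}
& FHR[2] \ar{r}{-t\psi}
& FHNH'L[2].
\end{tikzcd}
\end{equation*}
The middle vertical map equals $FH\omega^{-1} \circ \alpha L$, so all the
vertical maps are invertible by Proposition \ref{prps-PF}. The left square
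commutes because $\pi FL \circ P\eta_L = FHR\eta_L \circ \pi$ and
$p \circ R\eta_L = 1$. For the right square, naturality, the Key Identity and
$\psi\pi = 0$ give
$$ \alpha H'L \circ P\psi' = F\rho \circ \pi FL
= t \circ \delta \circ \pi FL = -t\psi \circ FHp \circ \pi FL. $$

The top row is $P$ applied to \eqref{eqn-complex-for-adjoint}, so $PP'$ is a
convolution of it. The bottom row is isomorphic to
\eqref{eqn-complex-for-id}, so $\id$ is another. By Lemma
\ref{lemma-convolution} we have $PP' \simeq \id$, and Johnstone's Lemma
applies.
\end{proof}

\subsection{The right adjoint}
\label{section-right-adjoint}

\begin{lemma}
\label{lemma-vartheta}
There is an isomorphism $\vartheta\colon R \to HNH'L$ with $t = F\vartheta$.
Under {\rm (A)} we can take $\vartheta = \theta_0L \circ \omega$.
\end{lemma}
\begin{proof}
Write $Z = HNH'L$, so that $Z \simeq NL \simeq R$. By Lemma
\ref{lemma-adjoints}, any $\vartheta$ with $F\vartheta = t$ is invertible.
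This proves the second assertion, and it remains to find such $\vartheta$ in
general.

First, $\delta$ is a split epimorphism. Indeed, by the monad condition and the
Cross Lemma the map
$$ (F\eta L,\; \psi FL \circ FH\iota L)\colon FL \oplus FHQL \to FRFL $$
is invertible. The split epimorphism $Fp$ vanishes on the first summand. Its
restriction to the second, which is $\delta \circ FH\iota L$, is therefore a
split epimorphism.

Next, \eqref{eqn-psi} reads $\psi \circ F\mu_1R = Fr - sR$, with
$r = R\epsilon \circ qR$ and $s = \epsilon F \circ Fq$. By naturality
$Fp \circ sRFL = sR \circ FQ_1p$, and hence
$$ \delta \circ F\mu_1RFL = Fd,
\qquad \text{where } d = p \circ rFL - r \circ Q_1p\colon Q_1RFL \to R. $$
Thus $Fd$ is a split epimorphism. By the Key Identity, $t \circ Fd = Fd_1$
with $d_1 = \rho \circ \mu_1RFL$.

Finally, since $Z \simeq R$, the map $\eta Z$ has a left inverse $\lambda$.
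Let $\vartheta = \lambda \circ Rt \circ \eta R$. Then
$$ \vartheta \circ d = \lambda \circ R(t \circ Fd) \circ \eta Q_1RFL
= \lambda \circ \eta Z \circ d_1 = d_1. $$
Hence $F\vartheta \circ Fd = t \circ Fd$, and we can cancel $Fd$.
\end{proof}

\begin{prps}
\label{prps-right-adjoint}
The functor $P'$ is right adjoint to $P$.
\end{prps}
\begin{proof}
To treat $FR$ and $FHR$ together, set
\begin{align*}
(U_1, W_1, N_1, \sigma_1, \vartheta_1) &= (R,\; F,\; N,\; \mu,\; \omega), \\
(U_2, W_2, N_2, \sigma_2, \vartheta_2)
&= (HR,\; FH',\; HNH',\; H\mu H',\; \vartheta).
\end{align*}
A triangle identity gives $\mu = N\epsilon_L \circ \omega F$. As $\omega$ and
$H$ are invertible, it follows that $\sigma_iN_i^{-1}$ is the counit of an
adjunction $U_i \dashv W_iN_i^{-1}$. As $\vartheta_i$ is invertible, we also
have $F \dashv N_iL$, with the unit $\vartheta_iF \circ \eta$ and the counit
$\epsilon \circ F\vartheta_i^{-1}$. Composing these yields adjunctions
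$FU_i \dashv W_iL$, that is
\begin{equation}
\label{eqn-right-adjunctions}
FR \dashv FL \qquad \text{and} \qquad FHR \dashv FH'L,
\end{equation}
with the counits $c_i = \epsilon \circ F\vartheta_i^{-1} \circ F\sigma_iL$.

We have $c_1 = \epsilon \circ Fp$, so $c_1 \circ FR\eta_L = \epsilon$. The Key
Identity and $\epsilon\psi = 0$ give
$$ c_2 \circ FHR\psi' = \epsilon \circ t^{-1} \circ F\rho
= \epsilon \circ \delta = c_1 \circ \psi FL. $$
By \eqref{eqn-right-dual}, this means that $\epsilon^* = \eta_L$ and
$\psi^* = \psi'$. Taking right duals in \eqref{eqn-P}, we see that $P$ has a
right adjoint which is a convolution of \eqref{eqn-complex-for-adjoint}. By
Lemma \ref{lemma-convolution} it is isomorphic to $P'$.
\end{proof}

\subsection{$P$ is an equivalence}
\label{section-equivalence}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
The first assertion is Propositions \ref{prps-fully-faithful} and
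\ref{prps-right-adjoint}. It implies that the cone of the counit
$P'Pb \to b$ lies in $\krn P$ for any $b$, and that $\krn P$ and $\img P'$ are
orthogonal in both directions. Hence
\begin{equation}
\label{eqn-decomposition}
D(\B) = \krn P \times \img P',
\end{equation}
and it remains to show that $\krn P = 0$. Let $Pa = 0$. By \eqref{eqn-P} there
is an exact triangle
\begin{equation}
\label{eqn-triangle-for-a}
FHRa \xrightarrow{\psi} FRa \xrightarrow{\epsilon} a
\xrightarrow{\xi} FHRa[1].
\end{equation}

\emph{Case {\rm (A)}.} Since $R\epsilon$ is a split epimorphism, $R\xi = 0$.
As $R \simeq NL$, also $L\xi = 0$. The adjunct $\epsilon_L \circ L\xi$ of
$\xi$ thus vanishes, so $\xi = 0$ and \eqref{eqn-triangle-for-a} splits.
Choose $s\colon a \to FRa$ and $g\colon FRa \to FHRa$ with
$$ \epsilon s = 1, \qquad s\epsilon + \psi g = 1, \qquad g\psi = 1. $$

Let $Y_0 = \id$, $Y_1 = FR$ and $Y_2 = FHR$. By
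\eqref{eqn-right-adjunctions}, the left adjoint $Y_i'$ is also right adjoint
to $Y_i$. We thus have the unit $u_i\colon \id \to Y_i'Y_i$ of one adjunction
and the counit $e_i\colon Y_i'Y_i \to \id$ of the other. These define the
usual partial trace of an endomorphism $f$ of $Y_ia$:
$$ \tr_i(f) = e_i \circ Y_i'f \circ u_i\colon a \to a. $$
Since $\psi'$ is both the left and the right dual of $\psi$, it follows from
\eqref{eqn-left-dual}, naturality and \eqref{eqn-right-dual} that
$$ \tr_1(\psi g) = e_2 \circ \psi'Y_2 \circ Y_1'g \circ u_1
= e_2 \circ Y_2'g \circ \psi'Y_1 \circ u_1 = \tr_2(g\psi). $$
In the same way, $\tr_1(s\epsilon) = \tr_0(\epsilon s) = 1_a$. Therefore
\begin{equation}
\label{eqn-trace-formula}
1_a = \tr_1(1) - \tr_2(1) = e_1u_1 - e_2u_2.
\end{equation}

For $i = 1,2$ the unit $u_i$ is, by construction, the composition
$$ \id \to W_iN_i^{-1}U_i
\xrightarrow{W_iN_i^{-1}(\vartheta_iF \circ \eta)U_i} W_iLFU_i, $$
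while the counit $e_i$ begins with $W_i\epsilon_LU_i$. Hence $e_iu_i$ factors
through $W_iN_i^{-1}z_iU_i$, where
$$ z_i = N_i\epsilon_L \circ \vartheta_iF \circ \eta\colon \id \to N_i. $$
We have $z_1 = \mu\eta = 0$. Since $\vartheta = \theta_0L \circ \omega$, we
also have $z_2 = \theta_0 \circ z_1 = 0$. By \eqref{eqn-trace-formula},
$a = 0$.

\emph{Case {\rm (B)}.} Let $V = Ra$. Apply the Cross Lemma to the image of
\eqref{eqn-triangle-for-a} under $R$ and to the triangle $V \to RFV \to JV$.
Since $R\epsilon \circ \eta R = 1$, we get $RFHV \simeq JV$. The first
triangle in \eqref{eqn-two-triangles}, evaluated at $HV$, then takes the form
$$ QHV \to JV \to H^{n+1}V. $$
Thus $H^{n+1}V$ lies in the triangulated hull of $HV, \dots, H^nV$, that is
\begin{equation}
\label{eqn-recurrence}
V \in \langle H^{-1}V, \dots, H^{-n}V \rangle.
\end{equation}

Iterating \eqref{eqn-decomposition} shows that $\D_j = (P')^j(\krn P)$ for
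$j \geq 0$ are pairwise orthogonal direct factors of $D(\B)$. Let
$x \in D(\A)$ be compact. By Propositions \ref{prps-PF} and
\ref{prps-right-adjoint} we have, up to a shift,
$$ \homm^*(H^{(n+1)j}x, V) \simeq \homm^*(P^jFx, a)
\simeq \homm^*(Fx, (P')^ja). $$
Since $Fx$ is compact and $(P')^ja \in \D_j$, this vanishes for $j \gg 0$ by
(B). Applying this to $x, Hx, \dots, H^nx$, we find that
$\homm^*(H^mx,V) = 0$ for all $m \gg 0$. By \eqref{eqn-recurrence}, the
vanishing for $m+1, \dots, m+n$ implies the vanishing for $m$. Descending to
$m = 0$ gives $\homm^*(x,V) = 0$. As compact objects generate $D(\A)$, we have
$V = 0$, and so $a = 0$ by \eqref{eqn-triangle-for-a}.
\end{proof}

\noindent\textbf{Remark.} Hypothesis (A) was used only to show that $z_2 = 0$.
Hence $P$ is also an autoequivalence whenever $\homm(\id,H^n) = 0$. A
counterexample to the unrestricted statement would need $z_2 \neq 0$. It would
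also need an equivalence $D(\B) \simeq \D_0 \times D(\B)$ with $\D_0 \neq 0$,
and a compact object with non-zero components in infinitely many of the
resulting copies $\D_j$ of $\D_0$.

\end{document}
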